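\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\V{{\mathbb{V}}}
\def\O{{\mathcal{O}}}
\def\X{{\mathcal{X}}}
\def\A{{\mathcal{A}}}
\def\E{{\mathcal{E}}}
\def\HH{{\mathcal{H}}}
\def\W{{\mathcal{W}}}
\def\eps{\varepsilon}

\begin{document}
\title{On the uniqueness of Morsifications of singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Morsification of a degeneration of curves of genus $g\geq 2$ splits its singular fiber into fibers with one node. We determine the genera in which the result is always unique. It is unique for $g=2$. For every $g\geq 3$, even the number of reducible fibers can depend on the Morsification, and one degeneration can have exponentially many types of Morsifications. We also construct simply connected minimal surfaces with a genus $3$ fibration which deforms to arbitrarily many non-isomorphic Lefschetz fibrations. We close with some open questions.
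\end{abstract}

\subjclass[2020]{14D06, 14H15, 14J29, 32S30, 57K43}
\keywords{Degeneration of curves, Morsification, splitting family, Lefschetz fibration}

\maketitle
\tableofcontents

\section{Introduction} \label{s1}

Starting with the work of Moishezon on elliptic surfaces \cite{Mo77}, a standard way to study a fibered surface has been to deform its singular fibers into simpler ones. The Morsification conjecture of Xiao and Reid \cite{Re90} proposed to do this in every genus. There are results of Horikawa in genus $2$ \cite{Ho88}, of Arakawa and Ashikaga for hyperelliptic fibrations \cite{AA01}, and of Takamura for many further fibers \cite{Ta04}, \cite{Ta06}. For the relation with slopes and local signatures, see \cite{AK02} and \cite{En23}.

Let $f\colon X\to\Delta$ be a degeneration of curves of genus $g\geq 2$, with $X$ smooth. A \emph{Morsification} of $f$ is a deformation $f_\eps\colon X_\eps\to\Delta$ such that, for $\eps\neq 0$, the only singularity of each singular fiber is one node. Its \emph{type} is $(n_0,n_1,\ldots,n_{\lfloor g/2\rfloor})$. Here $n_0$ counts the irreducible singular fibers, and $n_h$ counts the fibers with two components of genera $h$ and $g-h$.

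The works above are mainly about the existence of splittings. This paper is about uniqueness (compare the open problems at the end of \cite{Ta04}). For an isolated critical point of a function, all Morsifications are topologically the same, since the versal unfolding has a smooth base. For a degeneration, the sum $\sum n_h$ is fixed by the Euler characteristic. But a nonreduced fiber is a non-isolated singularity of $f$, and its deformations can be obstructed.

\begin{question} \label{main}
Do all Morsifications of a degeneration have the same type? Do they give isomorphic Lefschetz fibrations?
\end{question}

To our knowledge, no degeneration with two inequivalent Morsifications was known. We answer Question \ref{main} in every genus $g\geq 2$. The definitions are in Section \ref{s2}.

\begin{theorem} \label{local}
Let $g\geq 3$.
\begin{itemize}
\item[(a)] There is a degeneration of genus $g$ which, for every $j=0,1,\ldots,\lfloor g/3\rfloor$, has a Morsification with exactly $j$ reducible fibers.
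\item[(b)] There is a degeneration of genus $g$ with Morsifications of at least $2^{\lfloor (g-3)/2\rfloor}$ different types.
\end{itemize}
\end{theorem}

In each part, the Morsifications deform one and the same holomorphic germ. The smallest example has genus $3$. Its singular fiber is $2\Theta+A$, where $\Theta$ is an elliptic curve and $A$ is a $(-4)$-curve meeting it twice. It has Morsifications of types $(3,1)$ and $(4,0)$. The bound on the genus is sharp.

\begin{theorem} \label{two}
Any two Morsifications of a degeneration of genus $2$ give isomorphic Lefschetz fibrations.
\end{theorem}

This is a short consequence of the structure of canonical rings in genus $2$, and it may be known to experts. Our last theorem shows that the failure of uniqueness occurs on projective surfaces.

\begin{theorem} \label{global}
For every $k\geq 1$, there is a simply connected minimal surface of general type $X$, with a genus $3$ fibration $f\colon X\to\P^1$, such that:
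\begin{itemize}
\item For every $j=0,\ldots,k$, there is a one-parameter deformation of $f$ whose other members are Lefschetz fibrations with exactly $j$ reducible fibers.
\item The Kuranishi space of $X$ has at least $k+1$ irreducible components.
\end{itemize}
\end{theorem}

By Ehresmann's theorem, we obtain the following.

\begin{corollary} \label{smooth}
For every $k\geq 1$, there is a simply connected closed $4$-manifold with $k+1$ pairwise non-isomorphic Lefschetz fibrations of genus $3$ which share a regular fiber. They are holomorphic for deformation equivalent complex structures, all minimal and of general type.
\end{corollary}

Non-isomorphic Lefschetz fibrations on one manifold are known in the symplectic setting. Park and Yun found them on knot surgery manifolds \cite{PY09}. Baykur found them on blow-ups of symplectic $4$-manifolds, and distinguished them by their reducible fibers \cite{Ba16}. The fibrations in Corollary \ref{smooth} are all arbitrarily small deformations of a single holomorphic fibration on a minimal surface.

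The construction splits a double elliptic curve in two ways, which differ by a sign in one transition function. The building block is a piece of the genus $2$ degeneration whose monodromy is the bielliptic involution. Its splitting into four nodal fibers is due to Matsumoto \cite{Ma96}. Lifts of Matsumoto's relation to a surface with two boundary components, with the separating curve in different positions, appear in \cite{Ha16}. What we need, and prove, is that two such positions arise from deformations of the same holomorphic germ.

\subsubsection*{Notation and conventions}

\begin{itemize}
\item We work with complex analytic spaces. The disks $\Delta$ and $\Delta'$ are centered at $0$ and have coordinates $t$ and $\eps$. We shrink them when necessary.
\item A $(-m)$-curve is a smooth rational curve of self-intersection $-m$.
\item A Lefschetz fibration is a proper holomorphic map with connected fibers, from a smooth surface onto a curve, such that each singular fiber has one node and no other singularity.
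\item An isomorphism of Lefschetz fibrations is a pair of orientation preserving diffeomorphisms, of the total spaces and of the bases, which commute with the fibrations.
\end{itemize}

\section{A review on degenerations of curves} \label{s2}

\subsection{Morsifications}

\begin{definition}
A \emph{degeneration} of genus $g\geq 2$ is a proper holomorphic map $f\colon X\to\Delta$ from a connected smooth surface, such that the fibers over $t\neq 0$ are smooth connected curves of genus $g$, and the central fiber $F$ contains no $(-1)$-curve.

A \emph{deformation} of $f$ is a proper flat map $(t,\eps)\colon\X\to\Delta\times\Delta'$ from a smooth $3$-fold, such that $\eps$ is a submersion and the restriction to $\eps=0$ is $f$. We denote its members by $f_\eps\colon X_\eps\to\Delta$. It is a \emph{Morsification} if $f_\eps$ is a Lefschetz fibration for all $\eps\neq 0$.
\end{definition}

Consider a family of Lefschetz fibrations with a connected parameter space. Assume that the base is $\P^1$, or a closed disk with no critical values on its boundary. Then all members are isomorphic, by Ehresmann's theorem and the Morse lemma with parameters.

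In particular, a Morsification restricted to a small closed disk around $0$ gives a Lefschetz fibration which does not depend on $\eps$, for $\eps\neq 0$ small. This is the fibration meant in Question \ref{main}. Isomorphic fibrations have the same type.

\subsection{Canonical rings in genus two}

We will use the following theorem of Mendes Lopes \cite{ML89}; see also \cite{Re90} and \cite{CP06}.

\begin{theorem} \label{ring}
Let $F$ be a fiber of a genus $2$ fibration with no $(-1)$-curves in its fibers. Then
$$\bigoplus_{m\geq 0}H^0(F,\omega_F^{m})\simeq \C[x_0,x_1,y,z]/(Q_2,Q_6),$$
where $x_0,x_1,y,z$ have degrees $1,1,2,3$, and $Q_2,Q_6$ is a regular sequence of degrees $2,6$. The curve $\{Q_2=Q_6=0\}$ avoids the two singular points of $\P(1,1,2,3)$.
\end{theorem}

When $F$ is $2$-connected, one has $Q_2=y$ and the ring is a hypersurface. In all cases the generators have no common zero on $F$, because a large power of $\omega_F$ is globally generated.

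\subsection{Schiffer variations} \label{schiffer}

Let $C$ be a compact Riemann surface with disjoint coordinate disks centered at $r_1,\ldots,r_N$, with coordinates $z_1,\ldots,z_N$. Regluing these disks by $z_j\mapsto z_j+s_j/z_j$ gives a holomorphic family $C(s)$, for $s\in\C^N$ small. The family is trivial outside the disks.

At $s=0$, the Kodaira--Spencer class of $\partial/\partial s_j$ is, up to a nonzero constant, the evaluation of quadratic differentials at $r_j$ (see \cite{Na88}). So if $C$ has genus $g\geq 2$, and we take $3g-3$ general points in any nonempty open set, then the Kodaira--Spencer map is an isomorphism.

\section{General set-up and the two splittings} \label{s3}

\subsection{The block}

Let $E$ be the elliptic curve $y^2=a(a^3-1)$. The function $a$ has degree $2$, and it is branched over $0$ and the cube roots of unity. Let $q$ be its zero, and let $p_1,p_2$ be its poles. Put $E^\circ=E\setminus\{q,p_1,p_2\}$.

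The set $\{|a|<1\}$ is a disk $U_0$ around $q$, with a coordinate $\xi$ such that $a=\xi^2$. The set $\{|a|>1\}$ is a union of two disks $U_1\ni p_1$ and $U_2\ni p_2$, each with coordinate $x=1/a$.

Fix a sign $e=\pm1$, and put $e_1=1$ and $e_2=e$. We define an affine line bundle over $E\times\C$, where $\C$ has coordinate $\eps$. Its fiber coordinate is $w$ over $E^\circ$, it is $\zeta$ over $U_0$, and it is $u_i$ over $U_i$. The transition functions are
$$\zeta=\xi w,\qquad w=e_i\eps+xu_i \quad (i=1,2).$$
The following expressions agree on the overlaps, and so they define a holomorphic function on the total space:
\begin{equation} \label{t}
t\;=\;a(w^2-\eps^2)\;=\;\zeta^2-\eps^2\xi^2\;=\;xu_i^2+2e_i\eps u_i .
\end{equation}
Let $\Delta$ and $\Delta'$ have radius $1/10$, and let $\W^e$ be the preimage of $\Delta\times\Delta'$ under $(t,\eps)$. Notice that nothing depends on $e$ when $\eps=0$.

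\begin{lemma} \label{ends}
For $i=1,2$, the functions $(u_i,t,\eps)$ identify the open subset $\{|u_i|>1/2\}$ of $\W^e$ with $\{|u|>1/2\}\times\Delta\times\Delta'$. The complement in $\W^e$ of the two sets $\{|u_i|>1\}$ is proper over $\Delta\times\Delta'$.
\end{lemma}

\begin{proof}
By \eqref{t}, we have $x=tu_i^{-2}-2e_i\eps u_i^{-1}$. For $|u_i|>1/2$ and $(t,\eps)\in\Delta\times\Delta'$, this number has absolute value less than $4/5$. So it is the coordinate of a point of $U_i$, which proves the first claim.

For the second claim, it is enough to bound the fiber coordinates. Over $|a|\leq 1/2$ we have $\zeta^2=t+\eps^2\xi^2$. Over $1/2\leq|a|\leq 2$ we have $w^2=\eps^2+t/a$. Over $|a|\geq 2$ we have $|u_i|\leq 1$.
\end{proof}

We call $\{|u_i|>1/2\}$ the $i$-th \emph{end} of $\W^e$.

\begin{lemma} \label{block}
For $\eps=0$, the only critical value of $t$ is $0$. The divisor of $t$ is $2\Theta$ plus the fibers over $p_1$ and $p_2$, where $\Theta\simeq E$ is the zero section.

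For $\eps\neq 0$, the function $t$ has exactly four critical points. They are nondegenerate, with values $0$ and $-c\eps^2$, where $c^3=1$. Moreover:
\begin{itemize}
\item[(1)] Every fiber over $t\neq 0$ is irreducible.
\item[(2)] The fiber over $t=0$ has two components, which meet at one node.
\item[(3)] If $e=1$, then one component is a compact copy of $E$, and the other one goes through both ends.
\item[(4)] If $e=-1$, then each component is a copy of $E$ minus a point, and they go through different ends.
\end{itemize}
\end{lemma}

\begin{proof}
For $\eps=0$ we have $t=aw^2=\zeta^2=xu_i^2$, and the claim is clear. Let $\eps\neq 0$.

Over $E^\circ$, a critical point has $w=0$ and $da=0$. So it lies over a ramification point with $a=c$ and $c^3=1$. Writing $a=c+\eta^2$, we get
$$t=-c\eps^2+cw^2-\eps^2\eta^2+\eta^2w^2,$$
and the critical point is nondegenerate. Over $U_0$, the only critical point is $\xi=\zeta=0$. It is nondegenerate, with value $0$. Over $U_i$, the partial derivatives are $u_i^2$ and $2xu_i+2e_i\eps$, which have no common zero.

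The function $t$ is nonconstant on every fiber of the affine bundle. So every component of a fiber of $t$ meets the chart over $E^\circ$. There the fiber is given by $w^2=(\eps^2a+t)/a$. Let $t\neq 0$. Then the right hand side has degree $2$ on $E$. It is not a square, because $E$ has no function of degree $1$. This proves (1).

For $t=0$, the two components are the closures of $\{w=\eps\}$ and $\{w=-\eps\}$. Over $U_0$ they are $\zeta=\pm\eps\xi$, and they cross once. Over $U_i$ the equation is
$$u_i(xu_i+2e_i\eps)=0.$$
The branch $u_i=0$ is $\{w=e_i\eps\}$, and it extends over $p_i$. The branch $xu_i=-2e_i\eps$ is $\{w=-e_i\eps\}$. It is disjoint from the first branch, and it goes through the $i$-th end. Hence the first end lies on $\{w=-\eps\}$, and the second end lies on $\{w=-e\eps\}$. This proves (2), (3) and (4).
\end{proof}

\subsection{Degenerations from graphs} \label{graphs}

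Let $\Gamma$ be a finite connected graph, with loops allowed and with oriented edges $1,\ldots,k$. For each vertex $\nu$, choose a compact connected Riemann surface $A_\nu$ of genus $g_\nu$. For each half-edge at $\nu$, choose a coordinate disk $\{|z|<2\}$ in $A_\nu$. We take these disks with disjoint closures, and we let $A_\nu^\circ$ be the complement of the smaller disks $\{|z|\leq 1/2\}$. Put
$$g(\Gamma)=\sum_\nu g_\nu+2k+b_1(\Gamma).$$

Choose a sign $e(l)$ for each edge $l$. To the edge $l$ we assign the \emph{block} $\W^{e(l)}\setminus\bigcup_i\{|u_i|\geq 2\}$. We shift its function $t$, replacing it by $t+(l-1)\eps$, and then we shrink $\Delta\times\Delta'$.

By Lemma \ref{ends}, the block has two product collars $\{1/2<|u_i|<2\}\times\Delta\times\Delta'$. We glue them to the pieces $A_\nu^\circ\times\Delta\times\Delta'$ by $u_i=z$, using the disks of the two half-edges of $l$. The result is a smooth $3$-fold with a map
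$$(t,\eps)\colon\X^{\mathbf e}\to\Delta\times\Delta',\qquad \mathbf e=(e(1),\ldots,e(k)).$$
This map is proper by Lemma \ref{ends}. It is flat because its fibers are curves, and $\eps$ is a submersion.

\begin{proposition} \label{types}
Let $k\geq 1$. The restriction of $\X^{\mathbf e}$ to $\eps=0$ is a degeneration of genus $g(\Gamma)$ which does not depend on $\mathbf e$, and $\X^{\mathbf e}$ is a Morsification of it. Each edge $l$ contributes three irreducible singular fibers, and a fourth singular fiber as follows.
\begin{itemize}
\item If $e(l)=1$, then it has two components, of genera $1$ and $g(\Gamma)-1$.
\item If $e(l)=-1$ and $\Gamma\setminus l$ is connected, then it is irreducible.
\item If $e(l)=-1$ and $\Gamma\setminus l=\Gamma'\sqcup\Gamma''$, then it has two components, of genera $g(\Gamma')+1$ and $g(\Gamma'')+1$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\eps=0$, the charts and the gluing maps do not involve the signs. By Lemma \ref{block}, the only singular fiber is
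$$F=2\sum_l\Theta_l+\sum_\nu A_\nu .$$
Here each $A_\nu^\circ$ is completed to $A_\nu$ by disks $\{x=0,\ |u_i|<2\}$ from the blocks. The fiber $F$ is connected and has a reduced component, so the nearby fibers are connected.

Let $d_\nu$ be the valence of $\nu$. Since $F$ is orthogonal to its components, we have $\Theta_l^2=-1$ and $A_\nu^2=-2d_\nu$. As $\Theta_l$ is elliptic, there are no $(-1)$-curves. By adjunction,
$$K\cdot F=2k+\sum_\nu(2g_\nu-2+2d_\nu)=2g(\Gamma)-2.$$

Let $\eps\neq 0$ be small. All critical points lie in the blocks. Their values are $(l-1)\eps-c\eps^2$, with $c=0$ or $c^3=1$. These $4k$ numbers are distinct, and so we have a Morsification.

A fiber with one node is irreducible exactly when the complement of the node is connected. Suppose that the node lies in the block $l$. By Lemma \ref{block}(1), the fiber meets every other block in a connected surface which goes through both collars. If $c\neq 0$, then the same holds in the block $l$ after removing the node. So the fiber is irreducible.

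Let $c=0$. If $e(l)=1$, then the node cuts off a compact elliptic curve, by Lemma \ref{block}(3). If $e(l)=-1$, then the node cuts the block into two pieces of genus one, with one collar each, by Lemma \ref{block}(4). The complement of the node is then connected if and only if $\Gamma\setminus l$ is connected. When it is not, each component is a connected sum of $E$ with a smooth fiber of the family for $\Gamma'$ or $\Gamma''$. This gives the stated genera.
\end{proof}

\begin{example} \label{three}
Let $\Gamma$ have one vertex, with $A=\P^1$, and one loop. Then $g(\Gamma)=3$ and $F=2\Theta+A$, with $A^2=-4$. The Morsification $\X^+$ has type $(3,1)$, and the Morsification $\X^-$ has type $(4,0)$.
\end{example}

\section{Proof of Theorem \ref{local}} \label{s4}

For (a), let $k=\lfloor g/3\rfloor$. Let $\Gamma$ have one vertex, of genus $g-3k$, and $k$ loops. Then $g(\Gamma)=g$, and no edge disconnects $\Gamma$. By Proposition \ref{types}, the number of reducible fibers in $\X^{\mathbf e}$ is the number of positive signs in $\mathbf e$. It takes every value from $0$ to $k$.

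For (b), let $k=\lfloor (g-1)/2\rfloor$ and $m=\lceil k/2\rceil$. Let $\Gamma$ be the chain with vertices $0,\ldots,k$, where the edge $l$ joins $l-1$ and $l$. Give genus $1$ to the vertex $k$, and genus $0$ to the others. Then add $g-2k-1\in\{0,1\}$ to the genus of the vertex $m$. In this way $g(\Gamma)=g$.

Suppose that $e(l)=-1$. By Proposition \ref{types}, the reducible fiber of the edge $l$ has a component of genus
$$h(l)=\begin{cases} 2l-1, & l\leq m;\\ 2(k-l+1), & l>m.\end{cases}$$
The numbers $h(1),\ldots,h(k)$ are a permutation of $1,\ldots,k$, with $h(1)=1$. They are all less than $g/2$. An edge with positive sign contributes only to $n_0$ and $n_1$. Therefore, for $l\geq 2$, we have $n_{h(l)}=1$ if $e(l)=-1$, and $n_{h(l)}=0$ otherwise. So the type determines $e(2),\ldots,e(k)$, and we obtain $2^{k-1}=2^{\lfloor (g-3)/2\rfloor}$ types. \qed

\section{Proof of Theorem \ref{two}} \label{s5}

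Throughout this section, $f\colon X\to\Delta$ is a degeneration of genus $2$ with central fiber $F$. The idea is to write two Morsifications by equations, and to join them by a line.

Let $T$ be the vector space of pairs $(Q_2,Q_6)$ of forms of degrees $2$ and $6$ on $\P(1,1,2,3)$. Let $U\subset T$ be the Zariski open set of pairs which define a curve avoiding the two singular points. A holomorphic map $\varphi\colon\Delta\to U$ defines a family of curves $Y(\varphi)\to\Delta$.

By Theorem \ref{ring}, the dimension of $H^0(F,\omega_F^m)$ is the same as for a smooth fiber. By semicontinuity and Grauert's theorem, the direct images of the powers $m\leq 6$ of the relative dualizing sheaf are locally free near the origin, and commute with base change. This holds for $f$, and for every deformation of $f$. We lift the generators and the relations in Theorem \ref{ring} from $F$ to $X$, once and for all. This gives a map $\varphi_0\colon\Delta\to U$.

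\begin{lemma} \label{equations}
For every Morsification of $f$, there is a holomorphic family of maps $\varphi_\eps\colon\Delta\to U$ which extends $\varphi_0$, such that $X_\eps\simeq Y(\varphi_\eps)$ over $\Delta$ for all $\eps\neq 0$.
\end{lemma}

\begin{proof}
Lift the generators and the relations from $X$ to $\X$. This defines $\varphi_\eps$. After shrinking, the generators have no common zero. Hence the dualizing sheaf is nef on all fibers, and the fibers with $\eps\neq 0$ are stable curves.

By Theorem \ref{ring}, their canonical rings are generated in degrees at most $3$. Generation in these degrees is an open condition, so the lifted generators generate these rings. The lifted relations still form a regular sequence. Comparing Hilbert series, we see that they generate all relations. A stable curve is the $\operatorname{Proj}$ of its canonical ring. Thus $X_\eps\to Y(\varphi_\eps)$ is an isomorphism on each fiber, and so it is an isomorphism.
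\end{proof}

Let $\varphi_\eps$ and $\varphi'_\eps$ come from two Morsifications. Fix a small closed disk $D\subset\Delta$ around $0$. For $|\lambda|<2$, put
$$\psi_\lambda=(1-\lambda)\varphi_\eps+\lambda\varphi'_\eps .$$
As $\eps\to 0$, these maps tend to $\varphi_0$ uniformly on $D$. So we can fix $\eps\neq 0$ such that every $\psi_\lambda$ sends $D$ to $U$, and sends $\partial D$ to the locus of smooth curves.

Call $(Q,\dot Q)\in U\times T$ \emph{good} if the curve $Q$ is smooth, or if its only singularity is a node which $\dot Q$ smooths to first order. This is a Zariski open condition. The family $Y(\psi_\lambda)$ is a Lefschetz fibration over $D$ exactly when $(\psi_\lambda,\partial_t\psi_\lambda)$ is good at every point of $D$.

The pairs $(t,\lambda)$ where this fails form an analytic set, which does not meet $\partial D\times\{|\lambda|<2\}$. By Remmert's theorem, its image in the disk $\{|\lambda|<2\}$ is analytic. By Lemma \ref{equations}, the image contains neither $0$ nor $1$, and so it is discrete. A path from $0$ to $1$ which avoids it joins the two Morsifications through Lefschetz fibrations. Hence they are isomorphic. \qed

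\section{Proof of Theorem \ref{global}} \label{s6}

We will glue $k$ copies of Example \ref{three} to a family of plane quartics. To match the two families along annuli, we allow the component $A$ to vary. This does not touch the block, so it has no effect on the critical points.

\subsection{Comparison with plane quartics}

Fix $t_0\neq 0$ in Example \ref{three}. The fiber over $(t_0,0)$ contains $A^\circ$. Choose six general points of $A^\circ$ away from the collars, and perform Schiffer variations at them. We obtain two families
$$\X^\pm\to\Delta\times\Delta'\times S,$$
where $S$ is a ball in $\C^6$. They coincide over $\eps=0$.

By Subsection \ref{schiffer}, the Kodaira--Spencer map in the directions of $S$ is an isomorphism at $(t_0,0,0)$. So we can move the center of $S$ slightly, and assume in addition that the curve over $(t_0,0,0)$ is not hyperelliptic. These two properties then hold at $(t,0,0)$ for all $t$ outside a discrete subset of $\Delta\setminus\{0\}$. Choose an open annulus $R\subset\Delta$, centered at $0$, on which both hold.

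Let $\V\simeq\C^{15}$ be the space of ternary quartic forms. Vector bundles on $R$ are trivial. Hence the canonical embedding identifies the fibers over $(t,0,0)$, for $t\in R$, with plane quartics $\{G_0(t)=0\}$, where $G_0\colon R\to\V$ is holomorphic.

\begin{lemma} \label{compare}
There are a neighborhood $\Omega$ of the graph $\{(t,0,G_0(t))\}$ in $R\times\Delta'\times\V$, and holomorphic maps $\Psi^\pm=(\sigma^\pm,\tau)\colon\Omega\to S\times\C^9$, such that:
\begin{itemize}
\item[(1)] The family of quartics $\{G=0\}$ over $\Omega$ is isomorphic to the pullback of $\X^\pm$ by $(t,\eps,\sigma^\pm)$.
\item[(2)] For $\eps=0$, neither $\Psi^\pm$ nor this isomorphism depends on the sign.
\item[(3)] Along the graph, $\Psi^\pm=0$ and $\partial\Psi^\pm/\partial G$ is invertible.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $t_1\in R$. The Kuranishi family of the curve $\{G_0(t_1)=0\}$ is universal. So near this curve, the family of quartics and the family $\X^\pm$ are induced by unique maps $\alpha(G)$ and $\beta^\pm(t,\eps,s)$, through unique isomorphisms which extend the given ones.

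Since $\partial\beta^\pm/\partial s$ is invertible, we can solve $\beta^\pm(t,\eps,\sigma^\pm)=\alpha(G)$ for $\sigma^\pm$. By uniqueness, the solutions vanish on the graph and agree for $\eps=0$. For the same reason they glue, together with the isomorphisms, as $t_1$ varies.

The map $\alpha$ is a submersion, since plane quartics give all small deformations of a non-hyperelliptic curve of genus $3$. So along the graph, $\partial\sigma^\pm/\partial G$ is onto, and its kernel is a subbundle of rank $9$ of $R\times\V$. This subbundle is trivial and is a direct summand. Thus there is a holomorphic map $P\colon R\to\operatorname{Hom}(\V,\C^9)$ which restricts to an isomorphism on it. Take $\tau=P(t)(G-G_0(t))$.
\end{proof}

\subsection{The gluing problem}

Choose a closed annulus $\{r_1\leq|t|\leq r_2\}\subset R$. Let $D_1,\ldots,D_k\subset\C$ be disjoint translates of the disk $\{|t|\leq r_2\}$, and let $R_i\subset D_i$ be the corresponding annuli. We use the translated coordinate $t$ on each $D_i$. Let $B\subset\P^1$ be the complement of the $k$ open disks $D_i\setminus R_i$. All maps below are continuous, and holomorphic in the interior of their domains.

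Let $\A$ be the Banach space of maps $\bigcup R_i\to\C^{15}$. Let $\A_+$ be the closed subspace of maps which extend to $\bigcup D_i$. Let $V_d$ be the Banach space of sections of $\O(d)\otimes\V$ over $B$. We view them as maps with a pole of order at most $d$ at $\infty$, so that $V_d\subset V_{d+1}$. We regard $G_0$, and the elements of $V_d$, as elements of $\A$.

For a choice of signs $\mathbf e$, define
$$\Phi^{\mathbf e}(\eps,G)=\big(\Psi^{e(i)}(t,\eps,G(t))\big)_{i=1,\ldots,k}\in\A/\A_+ .$$
This is a holomorphic map on a neighborhood of $(0,G_0)$ in $\Delta'\times\A$, and it vanishes at $(0,G_0)$. For $\eps=0$ it does not depend on $\mathbf e$, and we write $\Phi(G)$.

Call $G\in V_d$ \emph{good} if $\{G=0\}\subset\P^2\times B$ is a Lefschetz fibration over $B$, with smooth fibers over the annuli. This is an open condition. All its fibers are irreducible, since a reducible quartic cannot have one node as its only singularity.

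Suppose that $G$ is good and that $\Phi^{\mathbf e}(\eps,G)=0$. Then $\sigma^{e(i)}(t,\eps,G(t))$ extends to a map $s_i$ on $D_i$. It takes values in $S$, by the maximum principle. We pull back $\X^{e(i)}$ by $t\mapsto(t,\eps,s_i(t))$. The result is the union of a block and a family of smooth curves, so it is a smooth surface. By Lemma \ref{compare}(1), these $k$ surfaces glue to $\{G=0\}$. We obtain a smooth compact surface with a genus $3$ fibration
$$X^{\mathbf e}(\eps,G)\to\P^1 .$$

For $\eps=0$, it does not depend on $\mathbf e$, and it has one fiber $2\Theta+A$ over each $D_i$. For small $\eps\neq 0$, it is a Lefschetz fibration. As in Example \ref{three}, it has one reducible fiber over $D_i$ if $e(i)=1$, and none if $e(i)=-1$.

Finally, fix a closed disk $N\subset\C$ disjoint from the $D_i$. Take a Lefschetz pencil of plane quartics $G_N\colon\C\to\V$, parametrized so that all its singular members lie over the interior of $N$.

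\begin{lemma} \label{solve}
There are an integer $d$ and a good $G\in V_d$ with $\Phi(G)=0$, such that:
\begin{itemize}
\item[(1)] For every $\mathbf e$, there is a holomorphic family $G^{\mathbf e}_\eps\in V_d$ with $G_0^{\mathbf e}=G$ and $\Phi^{\mathbf e}(\eps,G^{\mathbf e}_\eps)=0$.
\item[(2)] Over $N$, the Lefschetz fibrations given by $G$ and $G_N$ are isomorphic.
\item[(3)] If $f\colon X\to\P^1$ is the fibration given by $(0,G)$, then $f_*\omega_{X/\P^1}$ is a sum of line bundles of degrees at least $3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H\in\A$ be close to $G_0$. We glue the trivial bundles of rank $15$ on $B$ and on the $D_i$ by the matrices $\frac{\partial\Psi}{\partial G}(t,0,H(t))$. This gives a vector bundle $\E_H$ on $\P^1$. By \v{C}ech cohomology, the restriction to $V_d$ of the derivative $d\Phi_H$ has kernel $H^0(\E_H(d))$, and it is onto if and only if $H^1(\E_H(d))=0$.

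Choose $d_0$ with $H^1(\E_{G_0}(d_0))=0$. Surjectivity is an open condition, so
\begin{equation} \label{vanish}
H^1(\E_H(d))=0\quad\text{for all } d\geq d_0 \text{ and all } H \text{ near } G_0 .
\end{equation}
Let $V'\subset V_{d_0}$ be a closed complement of the finite dimensional kernel of $d\Phi_{G_0}$. We apply the implicit function theorem. For $(\eps,H)$ near $(0,G_0)$ in $\Delta'\times\A$, there is a unique small $v^{\mathbf e}(\eps,H)\in V'$ such that
\begin{equation} \label{ift}
\Phi^{\mathbf e}\big(\eps,H+v^{\mathbf e}(\eps,H)\big)=0 .
\end{equation}
It depends holomorphically on $(\eps,H)$, and it vanishes at $(0,G_0)$.

By Runge's theorem, there is a rational map $H$, with poles only at $\infty$ and at the centers of the $D_i$, which is as close as we like to $G_0$ on the annuli and to $G_N$ on $N$. Put $G_1=H+v^{\mathbf e}(0,H)$. Then $\Phi(G_1)=0$. The map $G_1$ is still close to $G_0$ on the annuli and to $G_N$ on $N$, and it belongs to $V_d$ for all large $d$.

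To any zero $G$ of $\Phi$ we attach a bundle $\HH_G$ of rank $3$ on $\P^1$. Over $D_i$, it is the direct image of the relative dualizing sheaf of the family constructed above. Over $B$, it is the trivial bundle of linear forms on $\P^2$. The two are glued by the Poincar\'e residue along $\{G=0\}$, so the transition matrices depend continuously on $G$. If $G\in V_d$ is good, then adjunction gives
$$f_*\omega_{X/\P^1}=\HH_G(d).$$
Fix $d\geq d_0+2$ such that $G_1\in V_d$ and $H^1(\HH_{G_1}(d-4))=0$.

We now make $G_1$ good. By \eqref{vanish}, the zeros of $\Phi$ in $V_d$ near $G_1$ form a finite dimensional manifold $M$. Its tangent space at $G$ is $H^0(\E_G(d))$. Since $H^1(\E_G(d-2))=0$, this space surjects onto the $1$-jets of $\O(d)\otimes\V$ at every interior point of $B$. So the evaluation of $1$-jets on $M$ is a submersion at each such point.

A $1$-jet violates the Lefschetz condition in two cases. Either its value lies in the discriminant and is not a quartic with one node, or its value has one node and its derivative vanishes at that node. Both conditions have codimension at least $2$. Since $B$ has dimension $1$, the elements of $M$ which are not good form a set of measure zero.

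Take a good $G\in M$ very close to $G_1$. Then (2) holds. By semicontinuity we have $H^1(\HH_G(d-4))=0$, which gives (3). Since $\Phi(G)=0$, the uniqueness in \eqref{ift} gives $v^{\mathbf e}(0,G)=0$. So $G^{\mathbf e}_\eps=G+v^{\mathbf e}(\eps,G)$ satisfies (1).
\end{proof}

\subsection{End of the proof}

Let $f\colon X\to\P^1$ be as in Lemma \ref{solve}. For small $\eps$, the element $G^{\mathbf e}_\eps$ is good. So the fibrations $X^{\mathbf e}(\eps,G^{\mathbf e}_\eps)\to\P^1$ form a deformation of $f$. For $\eps\neq 0$ they are Lefschetz fibrations, with one reducible fiber for each positive sign in $\mathbf e$. This gives every number from $0$ to $k$.

By Lemma \ref{solve}(3), the bundle $f_*\omega_X$ is a sum of line bundles of positive degree. Hence $H^0(K_X)$ surjects onto $H^0(K_C)\oplus H^0(K_{C'})$ for any two distinct smooth fibers $C$ and $C'$. The general fiber is not hyperelliptic, so the canonical map is birational onto its image. Thus $X$ is projective and of general type.

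The base locus of $|K_X|$ misses the smooth fibers, and it contains every $(-1)$-curve. So a $(-1)$-curve would lie in a fiber. But the only reducible fibers are of the form $2\Theta+A$, with $\Theta$ elliptic and $A^2=-4$. Hence $X$ is minimal.

By Lemma \ref{solve}(2), the preimage $f^{-1}(N)$ is diffeomorphic to the complement of a neighborhood of a smooth fiber in a blown-up pencil of quartics. That surface is simply connected and has a section, so the complement is simply connected. Every fiber of $f$ has a reduced component, so the fundamental group of a smooth fiber surjects onto $\pi_1(X)$. This map factors through $\pi_1(f^{-1}(N))$. Therefore $\pi_1(X)=1$.

It remains to count components. By relative duality, $R^1f_*\O_X$ is a sum of line bundles of degrees at most $-3$. Then the Leray spectral sequence gives $H^1(X,f^*T_{\P^1})=0$. This group contains the obstructions to extending $f$ to a deformation of $X$. So the relative space of maps to $\P^1$ is smooth over the Kuranishi space at the point $f$. In particular, the germs of these two spaces have the same number of irreducible components.

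Let $Z$ be a component of the space of maps which contains one of our deformations. The points of $Z$ which do not give Lefschetz fibrations form a proper analytic subset. Its complement is connected, and the number of reducible fibers is constant on it. Hence different values of $j$ give different components, and there are at least $k+1$ of them. \qed

\section{Open questions} \label{s7}

\subsection{Counting Morsifications}

Our examples are distinguished by their types, which is a coarse invariant of a Lefschetz fibration.

\begin{question}
Is the number of types of Morsifications of a degeneration of genus $g$ at most $C^g$, for an absolute constant $C$? How many isomorphism classes of Lefschetz fibrations can occur?
\end{question}

\subsection{Which reducible fibers appear}

Each reducible fiber of a Morsification gives a class of self-intersection $-1$ in $H_2(X,\mathbb Z)/\mathbb Z F$, defined up to sign. In Example \ref{three}, the class of $\Theta$ appears in one Morsification and not in the other. For quotient surface singularities, the components of the deformation space are indexed by P-resolutions \cite{KSB88}. We do not know a similar description for fibers.

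\begin{question}
Which sets of classes of self-intersection $-1$ come from Morsifications of a given degeneration? In particular, which degenerations of genus $3$ have more than one type?
\end{question}

\end{document}
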